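# The multifractal spectrum of harmonic measure on critical Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu_n$ be the hitting distribution of generation $n$ by simple random walk on a critical Galton–Watson tree conditioned to reach that generation. The offspring law lies in the domain of attraction of a stable law of index $\alpha\in(1,2]$. Curien–Le Gall and Lin found the mass of a $\mu_n$-typical vertex and of a uniformly chosen vertex. We determine the whole multifractal spectrum, for $\mu_n$ and for its continuum limit, including the exponents of the largest and smallest atoms. The spectrum is the Legendre transform of the principal eigenvalue of an explicit Sturm–Liouville operator, continued analytically in its parameter. When $\alpha=2$, the discrete spectrum of light vertices is universal if and only if the offspring law satisfies a moment condition, whose order lies strictly between 2 and 4. We also prove that the dimension of harmonic measure is strictly decreasing in $\alpha$, which answers a question of Lin.

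## 1. Introduction

### 1.1 The model

Let $\rho$ be a non-degenerate probability measure on $\mathbb Z_+$ with mean one, such that
$$\sum_k\rho(k)s^k=s+(1-s)^\alpha L(1-s),$$
where $\alpha\in(1,2]$ and $L$ is slowly varying at $0$. Put
$$d=\frac1{\alpha-1},\qquad m=d+1,\qquad p_\rho=\sup\Big\{p:\sum_k k^p\rho(k)<\infty\Big\}.$$
Thus $p_\rho=\alpha$ if $\alpha<2$, and $p_\rho\in[2,\infty]$ if $\alpha=2$.

Let $\mathsf T^{(n)}$ be the $\rho$-Galton–Watson tree conditioned to reach generation $n$. That generation has $n^{d+o(1)}$ vertices with probability tending to one, which we abbreviate *whp*. The harmonic measure $\mu_n$ is the law of the first vertex of generation $n$ hit by simple random walk started at the root. Sums, counts and extrema over $v$ range over generation $n$.

The continuum analogue is the reduced stable tree $\Delta$. It has height 1, and the *depth* of a point is 1 minus its height. Let $\Gamma_t$ be the set of points of depth $e^{-t}$. Then $(\Gamma_t)_{t\ge0}$ is a continuous-time Galton–Watson tree with branching rate 1. Its offspring law $\theta_\alpha$ has generating function $d((1-s)^\alpha-1+\alpha s)$ and mean $m$.

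The boundary $\partial\Delta$ is the set of points of depth 0, with the tree metric. Let $\mu$ be its hitting distribution by Brownian motion started at the root. For $x\in\Delta$, write $\mu(x)$ for the mass of the boundary points above $x$.

Give $\Delta$ unit resistance per unit length, and let $C>1$ be the conductance between the root and $\partial\Delta$. Put
$$\varphi(y)=\mathbb E e^{-yC},\qquad V(y)=d-m(1-\varphi(y))^{\alpha-1}.$$

### 1.2 Previous results

Two exponents were known.

* A vertex sampled from $\mu_n$ has mass $n^{-\beta_\alpha+o(1)}$, where $\beta_\alpha<d$ is the Hausdorff dimension of $\mu$. This is due to Curien and Le Gall [CLG] for finite variance, and to Lin [L1] in general.
* A uniformly chosen vertex has mass $n^{-\lambda_\alpha+o(1)}$, where $\lambda_\alpha>d$. This is due to Lin [L2, L3].

Both [CLG] and [L2] present these results as steps towards a full multifractal analysis. Lin [L3] proved that $\lambda_\alpha$ decreases in $\alpha$. Whether $\beta_\alpha$ does so is asked in [L1] and again in [L3].

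For supercritical trees, the dimension drop goes back to Lyons, Pemantle and Peres [LPP1]. Multifractal spectra are known for the branching measure [ST, BBS] and for branching random walks [AB]. Those results do not apply to harmonic measure, whose splitting at a vertex depends on the entire tree above that vertex. To my knowledge, neither the spectrum of harmonic measure nor the exponent of its largest atom had been determined.

### 1.3 New results

Let $q_c=1-\alpha$ if $\alpha<2$, and $q_c=-\infty$ if $\alpha=2$.

**Theorem 1 (moments).** There is a real-analytic, strictly convex, decreasing function $\Lambda=\Lambda_\alpha:(q_c,\infty)\to(-1,\infty)$ such that
$$\mathbb E\sum_{x\in\Gamma_t}\mu(x)^q\asymp e^{t\Lambda(q)}\quad(q>q_c),\qquad\qquad \mathbb E\sum_v\mu_n(v)^q=n^{\Lambda(q)+o(1)}\quad(q>1-p_\rho).$$
For $q>0$, it is the principal eigenvalue of $y\partial_y^2+(q-y)\partial_y+V(y)$:
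$$\Lambda(q)=\sup_{g}\frac{\int_0^\infty\big(Vg^2-y(g')^2\big)\,y^{q-1}e^{-y}\,\mathrm dy}{\int_0^\infty g^2\,y^{q-1}e^{-y}\,\mathrm dy},\tag{1}$$
where $g$ ranges over nonzero real polynomials. Moreover,
$$\Lambda(0)=d,\qquad\Lambda(1)=0,\qquad-\Lambda'(0)=\lambda_\alpha,\qquad-\Lambda'(1)=\beta_\alpha.$$
The equation $\Lambda(q)=q\Lambda'(q)$ has exactly two solutions, $q_-\in(q_c,0)$ and $q_+>1$.

By analyticity, (1) determines $\Lambda$ on its whole domain. Define
$$f(a)=\inf_{q>q_c}\big(qa+\Lambda(q)\big),\qquad a_{\min}=-\Lambda'(q_+),\qquad a_{\max}=-\Lambda'(q_-).$$
Then $0<a_{\min}<\beta_\alpha<\lambda_\alpha<a_{\max}<\infty$, and $f(a)\ge0$ exactly when $a\in[a_{\min},a_{\max}]$.

**Theorem 2 (continuum spectrum).** Let
$$E_a=\Big\{\xi\in\partial\Delta:\lim_{r\downarrow0}\frac{\log\mu(B(\xi,r))}{\log r}=a\Big\}.$$
Almost surely, the following holds simultaneously for all real $a$. If $a\in[a_{\min},a_{\max}]$, then $E_a$ is nonempty and $\dim_HE_a=f(a)$. Otherwise $E_a$ is empty.

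For the discrete statement, put
$$\tau(q)=\begin{cases}-qa_{\max},&q\le q_-,\\ \Lambda(q),&q_-\le q\le q_+,\\ -qa_{\min},&q\ge q_+.\end{cases}$$
In the next theorem, $o(1)$ denotes a quantity tending to zero in probability.

**Theorem 3 (discrete spectrum).**

**(a)** For every $a\in(a_{\min},a_{\max})$ and $\delta>0$, whp
$$\#\{v:n^{-a-\delta}\le\mu_n(v)\le n^{-a+\delta}\}\ge n^{f(a)-\delta}.$$

**(b)** For $a\in(a_{\min},\lambda_\alpha]$ and $q\ge0$,
$$\#\{v:\mu_n(v)\ge n^{-a}\}=n^{f(a)+o(1)},\qquad\max_v\mu_n(v)=n^{-a_{\min}+o(1)},\qquad\sum_v\mu_n(v)^q=n^{\tau(q)+o(1)}.$$

**(c)** Assume that
$$p_\rho\ge1+|q_-|,\tag{H}$$
which always holds when $\alpha<2$. Then for $a\in[\lambda_\alpha,a_{\max})$ and $q<0$,
$$\#\{v:\mu_n(v)\le n^{-a}\}=n^{f(a)+o(1)},\qquad\min_v\mu_n(v)=n^{-a_{\max}+o(1)},\qquad\sum_v\mu_n(v)^q=n^{\tau(q)+o(1)}.$$

**(d)** If (H) fails, the first conclusion of (c) fails for some $a\in(\lambda_\alpha,a_{\max})$. For $\alpha=2$ we have $2<1+|q_-|<4$. Thus a finite fourth moment implies (H), but finite variance does not.

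Section 8.4 transfers (a)–(c) to balls in large uniform plane trees and Cayley trees. When (H) fails, we do not determine the number of light vertices.

**Theorem 4 (monotonicity).** The dimension $\beta_\alpha$ is strictly decreasing in $\alpha\in(1,2]$. For each $q>0$ with $q\ne1$, the exponent $\Lambda_\alpha(q)/(1-q)$ is non-increasing in $\alpha$. So is $a_{\min}$.

### 1.4 Method

We write $1/\mu_n(v)$ as a polynomial with positive coefficients in the conductances of the branches leaving the path to $v$. This polynomial almost factorizes over scales, which gives universality. Its negative powers are Laplace functionals of the Laguerre diffusion, which gives (1). To pass from expectations to typical behaviour, we find enough vertices whose mass is insensitive to the tree beyond a given level. Theorem 4 follows from a comparison principle for a system of two differential equations.

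The use of embedded Galton–Watson processes for lower bounds follows Biggins [B]. The passage from a transfer operator to a second-order differential operator has analogues for products of random $2\times2$ matrices, in work of Comtet, Texier and Tourigny [CTT, T].

## 2. Known facts used in the proofs

Removing the vertices of $\mathsf T^{(n)}$ that have no descendant in generation $n$ does not change $\mu_n$. The result is the *reduced tree of height $n$*. In it, a vertex of generation $n-j$ has depth $j$. Given this tree cut at depth $j$, the subtrees above the cut are independent reduced trees of height $j$.

In both the discrete and the continuous setting, harmonic measure is given by the unit current flow from the root to the grounded top level [LP, CLG]. Numbering in [L3] refers to the arXiv version.

**(F1) The conductance** ([CLG, Proposition 6], [L1, Propositions 1.4 and 2.1]). We have $\mathbb EC^2<\infty$, and all moments of $C$ are finite if $\alpha=2$. The function $u=1-\varphi$ satisfies
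$$y(u''+u')=d\,(u^\alpha-u).\tag{2}$$
If $C'$ is an independent copy of $C$, then
$$\frac1{1+2\beta_\alpha}=\frac1{(\mathbb EC)^2}\,\mathbb E\frac{CC'}{C+C'-1}.\tag{3}$$
Also, $C$ has the law of $(U+(1-U)/(C_1+\dots+C_N))^{-1}$. Here $U$ is uniform on $[0,1]$, $N\sim\theta_\alpha$, the $C_i$ are copies of $C$, and all are independent. It follows that the support of $C$ is an interval starting at 1 whose upper endpoint is at least twice itself. So the support is $[1,\infty)$.

**(F2) The spine decomposition** ([CRW]; see also [L3, §2.3]). Let $\widehat N$ have the size-biased law of $\theta_\alpha$. The expectation of a sum over $x\in\Gamma_T$ equals $e^{dT}$ times an expectation for the following pointed tree. Branch points occur along the path to $x$ at rate $m$ in the time variable $t$. Each carries an independent number, distributed as $\widehat N-1$, of independent rescaled copies of $\Delta$. One more independent rescaled copy sits above $x$.

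Let $S=C_1+\dots+C_{\widehat N-1}$, with all variables independent. The generating function of $\theta_\alpha$ gives
$$1-\mathbb Ee^{-yS}=(1-\varphi(y))^{\alpha-1}.\tag{4}$$
Since $\mathbb P(\widehat N=2)>0$, the support of $S$ is $[1,\infty)$. For $p>0$,
$$\mathbb ES^p<\infty\iff p<|q_c|.\tag{5}$$
For $\alpha=2$ this is (F1). For $\alpha<2$, use $\mathbb P(\widehat N=k)\asymp k^{-\alpha}$, the bound $S\ge\widehat N-1$, and Jensen's inequality given $\widehat N$.

**(F3) Convergence of reduced trees** ([L1, Proposition 3.2]). Fix $T>0$. Cut the reduced tree of height $r$ at depth $\lfloor re^{-T}\rfloor$, divide lengths by $r$, and suppress non-root vertices with one child. As $r\to\infty$, the result converges in law to $\Delta$ cut at depth $e^{-T}$. This means that, under a coupling, the shapes eventually agree and the edge lengths converge.

**(F4) The discrete spine.** The probability $\pi_n$ of reaching generation $n$ is $n^{-d+o(1)}$ [S].

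Let $\widehat\xi$ have law $k\rho(k)$. Attach $\widehat\xi-1$ independent $\rho$-Galton–Watson trees to a common vertex, each by one edge. Let $I_j$ be the number of them that reach distance $j$ from this vertex. Let $S_j$ be $j$ times their total conductance to that distance. Given $I_j$, the variable $S_j$ is a sum of $I_j$ independent copies of a variable $C^{(j)}\ge1$. The following are proved in [L3]:

* $C^{(j)}\to C$ in law, and $\sup_j\mathbb EC^{(j)}<\infty$ (Proposition 10 and Lemma 11).
* $j\,\mathbb P(I_j\ge1)\to m$ (proof of Lemma 13).
* Given $I_j\ge1$, the variable $I_j$ converges in law to $\widehat N-1$ (Lemma 17).
* $\sup_j\mathbb E[I_j^p\mid I_j\ge1]<\infty$ for $0<p<\alpha-1$ (Lemma 18).

## 3. Harmonic measure along one path

A *configuration* is a finite set $\omega=\{(t_i,s_i)\}$ with $0\le t_1<t_2<\cdots$ and $s_i>0$.

Given $R\in[0,1]$, define a path $(R_t)$ started from $R$. It solves $\dot R_t=1-R_t$ between the times $t_i$. At time $t_i$ it jumps from $R_{t_i-}$ to $R_{t_i-}/(1+s_iR_{t_i-})$. Put
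$$Z^R(\omega)=\prod_i(1+s_iR_{t_i-}),\qquad Z=Z^1.$$

Consider a point $x$ of depth $r>0$ in one of our trees, with edges viewed as segments. Write the resistance from $x$ to the top level, through its descendants, as $rR(x)$. Then $R(x)\le1$.

Let $re^{t_i}$ be the depths of the branch points on the path from $x$ to the root. Let $s_i$ be $re^{t_i}$ times the total conductance of the branches leaving the path at the $i$-th branch point. Call this configuration $\omega_x$. Then
$$\mu(x)=1/Z^{R(x)}(\omega_x).\tag{6}$$
Indeed, by the series and parallel laws, the resistance above the ancestor of depth $re^t$ is $re^tR_t$. At the $i$-th branch point, the fraction of the current that goes towards $x$ is therefore $(1+s_iR_{t_i-})^{-1}$.

**Lemma 5.** We have
$$Z^R(\omega)=1+\sum_{k\ge1}\ \sum_{i_1<\dots<i_k}\big(1-(1-R)e^{-t_{i_1}}\big)\prod_{j=1}^ks_{i_j}\prod_{j=2}^k\big(1-e^{-(t_{i_j}-t_{i_{j-1}})}\big).\tag{7}$$
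In particular, $Z$ is invariant under translation of time, and the following hold.

1. For configurations with disjoint sets of times, $Z(\omega)\le Z(\omega\cup\omega')\le Z(\omega)Z(\omega')$.
2. If $\omega_1,\dots,\omega_k$ lie in time intervals at mutual distance at least 1, then $Z(\bigcup_i\omega_i)\ge2^{-k}\prod_iZ(\omega_i)$.
3. If all $t_i\ge1$, then $Z/2\le Z^R\le Z$.

*Proof.* Let $A_t=\prod_{t_i\le t}(1+s_iR_{t_i-})$ and $U_t=A_tR_t$. The function $U$ is continuous and solves $\dot U=A-U$. The function $A$ jumps by $s_iU_{t_i}$ at time $t_i$. Hence
$$A_t=1+\sum_{t_i\le t}s_iU_{t_i},\qquad U_t=1-(1-R)e^{-t}+\sum_{t_i<t}s_iU_{t_i}\big(1-e^{-(t-t_i)}\big).$$
Iterating gives (7).

The first inequality in item 1 holds because all terms of (7) are nonnegative. For the second, merging two sets of times can only shorten the gap from a time to its predecessor. Items 2 and 3 follow from $1-e^{-1}>1/2$. ∎

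Let $\omega_T$ be a Poisson configuration on $[0,T]$ of rate $m$, with independent marks distributed as $S$. Write $Z_T^R=Z^R(\omega_T)$ and $Z_T=Z(\omega_T)$. By (F2) and (6), with $C$ independent of $\omega_T$,
$$\mathbb E\sum_{x\in\Gamma_T}\mu(x)^q=e^{dT}\,\mathbb E\big(Z_T^{1/C}\big)^{-q}.\tag{8}$$

## 4. The function $\Lambda$

### 4.1 Existence and analyticity

**Proposition 6.** There is a real-analytic function $\Lambda:(q_c,\infty)\to(-1,\infty)$ such that, for each $q>q_c$,
$$e^{dT}\,\mathbb E(Z_T^R)^{-q}\asymp e^{T\Lambda(q)}$$
uniformly in $T\ge0$ and $R\in[0,1]$.

*Proof.* Put $\phi_t(R)=1-(1-R)e^{-t}$ and
$$J_qh(R)=m\,\mathbb E\Big[(1+SR)^{-q}\,h\Big(\frac R{1+SR}\Big)\Big],\qquad K_zh(R)=\int_0^\infty e^{-zt}h(\phi_t(R))\,\mathrm dt.$$
Since $S\ge1$, the operator $J_q$ maps $\mathcal C[0,\frac12]$ to $\mathcal C[0,1]$. Let $M_{q,z}$ be $K_zJ_q$ followed by restriction to $[0,\frac12]$. By (5), this operator on $\mathcal C[0,\frac12]$ is holomorphic in norm for $\operatorname{Re}q>q_c$ and $\operatorname{Re}z>0$.

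The operator is compact. Indeed, the formula
$$K_zh(R)=(1-R)^{-z}\int_R^1(1-y)^{z-1}h(y)\,\mathrm dy$$
shows that it maps bounded sets to bounded subsets of $\mathcal C^1[0,\frac12]$.

For real $q$ and $z$ it is strongly positive. If $h\ge0$ and $h\not\equiv0$, then $J_qh(1)>0$, because $1/(1+S)$ has full support in $[0,\frac12]$. Since $\phi_t(R)\to1$, we get $K_zJ_qh>0$ everywhere.

By the Krein–Rutman theorem [D, Theorem 19.3], the spectral radius $\varrho(q,z)$ is an algebraically simple eigenvalue, and all other eigenvalues have smaller modulus. It has a strictly positive eigenfunction $h$ and a positive eigenfunctional $\nu$. By analytic perturbation theory [K, Chapter VII], $\varrho$ is real-analytic, and
$$\partial_z\varrho=\nu\big((\partial_zM_{q,z})h\big)/\nu(h)<0.$$
The function $J_q1$ lies between two positive constants, so $\varrho(q,z)\asymp1/z$ for fixed $q$. Hence $\varrho(q,z)=1$ has a unique solution $z=z(q)>0$. It is analytic in $q$ by the implicit function theorem.

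Take this $z$, and extend $h$ to $[0,1]$ by $h=K_zJ_qh$. The extension is continuous and strictly positive.

Let $F_T(R)=\mathbb E[(Z_T^R)^{-q}h(R_T)]$. This is locally bounded, because $1\le Z_T^R\le\prod_i(1+s_i)$ and (5) holds. Conditioning on the first jump gives
$$F_T(R)=e^{-mT}h(\phi_T(R))+\int_0^Te^{-mt}(J_qF_{T-t})(\phi_t(R))\,\mathrm dt.$$
On the other hand, $h=K_zJ_qh$ implies
$$h(R)=e^{-zT}h(\phi_T(R))+\int_0^Te^{-zt}(J_qh)(\phi_t(R))\,\mathrm dt.$$
So $e^{(z-m)T}h(R)$ solves the same equation as $F_T(R)$, and Gronwall's lemma shows that they are equal. The proposition follows with $\Lambda(q)=z(q)-1$. ∎

Together with (8), this proves the continuum estimate in Theorem 1.

### 4.2 The shapes of $\Lambda$ and $f$

The function $\Lambda$ is convex by Hölder's inequality, and non-increasing because $Z\ge1$. By (8), $\Lambda(0)=d$ and $\Lambda(1)=0$. As $\Lambda>-1$, it is not affine. Being analytic, it is therefore strictly convex. Also $\Lambda'(q)\uparrow0$ as $q\to\infty$.

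Let $0<p<|q_c|$. Apply Lemma 5 to the intervals $[2i,2i+1]$ to get $\mathbb EZ_{2k}^p\ge(2^{-p}\,\mathbb EZ_1^p)^k$. Hence
$$2(\Lambda(-p)-d)\ge\log\big(2^{-p}(1-e^{-m})\,\mathbb ES^p\big).$$
It follows that $\Lambda(q)/|q|\to\infty$ as $q\downarrow q_c$. For $\alpha<2$ this uses (5), and for $\alpha=2$ it uses that $S$ is unbounded. By convexity, $\Lambda'(q)\to-\infty$ as $q\downarrow q_c$.

So each $a>0$ equals $-\Lambda'(q)$ for a unique $q=q(a)$. The function $f$ is concave and $\mathcal C^1$ on $(0,\infty)$, with
$$f(a)=aq(a)+\Lambda(q(a)),\qquad f'(a)=q(a).$$

The function $\Lambda-q\Lambda'$ is strictly increasing for $q<0$ and strictly decreasing for $q>0$. Its zeros are the critical points of $-\Lambda(q)/q$.

* On $(q_c,0)$, this ratio tends to $+\infty$ at both ends. So it has a unique critical point $q_-$, which is a minimum.
* On $(0,\infty)$, it is positive exactly for $q>1$ and tends to 0 at infinity. So it has a unique critical point $q_+>1$, which is a maximum.

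Consequently
$$a_{\min}=\max_{q>0}\frac{-\Lambda(q)}q,\qquad a_{\max}=\min_{q_c<q<0}\frac{\Lambda(q)}{|q|}.\tag{9}$$
The function $f$ is positive on $(a_{\min},a_{\max})$, zero at the endpoints, and negative elsewhere.

### 4.3 The eigenvalue formula

Let $q>0$, and let $\gamma_q$ be the Gamma law with density proportional to $y^{q-1}e^{-y}$. The Laguerre diffusion
$$\mathrm dY_t=(q-Y_t)\,\mathrm dt+\sqrt{2Y_t}\,\mathrm dB_t$$
has generator $L_q=y\partial_y^2+(q-y)\partial_y$ and reversible law $\gamma_q$. It is a rescaled and time-changed squared Bessel process, so by [RY, Chapter XI],
$$\mathbb E_ye^{-sY_t}=\big(1+s(1-e^{-t})\big)^{-q}\exp\Big(-\frac{yse^{-t}}{1+s(1-e^{-t})}\Big).$$

Consider the Gamma law with Laplace transform $(1+sR)^{-q}$. Running the diffusion for time $t$ replaces its parameter $R$ by $\phi_t(R)$. Multiplying it by $e^{-sy}$ gives $(1+sR)^{-q}$ times the Gamma law with parameter $R/(1+sR)$. These are exactly the rules that define $Z$. Hence, for the stationary diffusion,
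$$Z(\omega)^{-q}=\mathbb E\exp\Big(-\sum_is_iY_{t_i}\Big).$$

Average over $\omega_T$, using the exponential formula for Poisson processes and (4). By the Feynman–Kac formula,
$$e^{dT}\,\mathbb EZ_T^{-q}=\mathbb E\exp\Big(\int_0^TV(Y_t)\,\mathrm dt\Big)=\langle1,e^{T(L_q+V)}1\rangle_{L^2(\gamma_q)}.$$

The Laguerre polynomials form an eigenbasis of $L_q$, with eigenvalues $0,-1,-2,\dots$, and $V$ is bounded. Thus $L_q+V$ is self-adjoint with compact resolvent, and the polynomials form a core. Its semigroup is positivity improving, so its top eigenfunction is strictly positive. The last display then shows that the top eigenvalue is $\Lambda(q)$. Rayleigh's principle gives (1).

We also record that, for all nonzero $g_1,g_2\ge0$ in $L^2(\gamma_q)$,
$$\lim_{T\to\infty}\frac1T\log\langle g_1,e^{T(L_q+V)}g_2\rangle=\Lambda(q).\tag{10}$$

## 5. Discrete moments

In this section $K$ denotes a finite constant that may change from line to line.

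**Lemma 7.** If $0<p<p_\rho-1$, then $\mathbb ES_j^p\le K/j$ for all $j\ge1$.

*Proof.* If $p<\alpha-1$, Jensen's inequality and (F4) give
$$\mathbb ES_j^p\le(\mathbb EC^{(j)})^p\,\mathbb EI_j^p\le K/j.$$

In the remaining case, $\alpha=2$ and $1\le p<p_\rho-1$. Then $\rho$ has finite variance, so $\pi_j\asymp1/(j+1)$. It also has a finite moment of order $P=\lceil p\rceil$.

Let $X_l$ be the size of generation $l$ in an unconditioned tree. For integers $2\le i\le P$, expanding the power gives $\mathbb E[X_{l+1}^i\mid X_l]\le X_l^i+KX_l^{i-1}$. By induction,
$$\mathbb EX_l^i\le K(l+1)^{i-1}\qquad(1\le i\le P).$$

Let $D_j\in\{0\}\cup[1,\infty)$ be the contribution of one of the $\widehat\xi-1$ trees to $S_j$. Put $l=\lceil j/2\rceil$. Measuring distances from the common vertex, let $N$ count the vertices of this tree at distance $l$ that have a descendant at distance $j$.

After reduction, each of the first $l$ levels has at most $N$ edges. The Nash-Williams inequality therefore gives $D_j\le jN/l\le2N$. Given $X_{l-1}$, the variable $N$ is binomial with parameters $X_{l-1}$ and $\pi_{j-l}$. Hence
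$$\mathbb ED_j\le\mathbb ED_j^p\le\mathbb ED_j^P\le K\sum_{i=1}^P\pi_{j-l}^i\,\mathbb EX_{l-1}^i\le K/j.$$
Rosenthal's inequality for nonnegative variables now gives
$$\mathbb E[S_j^p\mid\widehat\xi\,]\le K\big(\widehat\xi\,\mathbb ED_j^p+(\widehat\xi\,\mathbb ED_j)^p\big)\le K\widehat\xi^{\,p}/j.$$
Finally, $\mathbb E\widehat\xi^{\,p}<\infty$ because $p+1<p_\rho$. ∎

**End of the proof of Theorem 1.** Take the $S_j$ to be independent. For an interval $I$, put
$$\mathcal Z(I)=Z\big(\{(\log j,S_j):\log j\in I,\ S_j>0\}\big).$$
Apply (6) at the midpoint of the edge below a leaf, where $R=1$. The size-biasing identity of [LPP2] gives
$$\mathbb E\sum_v\mu_n(v)^q=\pi_n^{-1}\,\mathbb E\,\mathcal Z([0,\log n])^{-q}.\tag{11}$$

Fix $T>0$. By (F4) and the Poisson limit theorem, the configuration in $[t,t+T)$, translated by $-t$, converges in law to $\omega_T$ as $t\to\infty$. For $0<p<p_\rho-1$, Lemmas 5 and 7 give
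$$\mathbb E\,\mathcal Z([t,t+T))^p\le\prod_{e^t\le j<e^{t+T}}(1+K/j)\le e^{K(T+1)}.$$
Since $\mathcal Z\ge1$, uniform integrability yields, for every $q>1-p_\rho$,
$$\mathbb E\,\mathcal Z([t,t+T))^{-q}\longrightarrow\mathbb EZ_T^{-q}\qquad(t\to\infty).$$

Put $k=\lfloor\log n/T\rfloor$ and $k'=\lfloor\log n/(T+1)\rfloor$. By Lemma 5,
$$2^{-k'}\prod_{0\le i<k'}\mathcal Z\big([i(T+1),\,i(T+1)+T)\big)\le\mathcal Z([0,\log n])\le\prod_{0\le i\le k}\mathcal Z\big([iT,(i+1)T)\big).$$
The factors in each product are independent. So every limit point of $\log\mathbb E\mathcal Z([0,\log n])^{-q}/\log n$ lies between
$$\frac1T\log\mathbb EZ_T^{-q}\qquad\text{and}\qquad\frac1{T+1}\log\big(2^q\,\mathbb EZ_T^{-q}\big).$$
Both tend to $\Lambda(q)-d$ as $T\to\infty$. With (11), this proves the discrete estimate.

It remains to identify the two derivatives. Let $q\in\{0,1\}$, $a=-\Lambda'(q)$ and $\delta>0$. Markov's inequality, applied with exponents $q\pm s$ for small $s>0$, gives $c>0$ such that, for large $n$,
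$$\mathbb E\sum_v\mu_n(v)^q\,\mathbf 1\{\mu_n(v)\notin[n^{-a-\delta},n^{-a+\delta}]\}\le n^{\Lambda(q)-c}.$$
For $q=1$, this says that a $\mu_n$-typical vertex has exponent $a$, so $a=\beta_\alpha$. For $q=0$, it says the same of a uniform vertex, so $a=\lambda_\alpha$. ∎

## 6. Vertices whose mass is insensitive to the rest of the tree

Cut one of our trees at depth $r>0$. Join each leaf of the cut tree to the ground by a *terminal resistor*, with any resistance in $[0,r]$. For a leaf $x$, let $\mu^-(x)$ and $\mu^+(x)$ be the minimum and maximum of the unit current through $x$, over all choices of terminal resistances.

These numbers depend only on the cut tree, and
$$0<\mu^-(x)\le\mu(x)\le\mu^+(x)\le1.$$
By compactness, they are continuous functions of $r$ and of the positive edge lengths.

They also concatenate. Suppose that $x'$ is a descendant of $x$ at a second cut, and write $\mu_x^\pm$ for the same quantities in the subtree rooted at $x$. Any terminal resistances at the second cut induce resistances in $[0,r]$ at the first. Hence
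$$\mu^-(x)\,\mu_x^-(x')\le\mu^-(x')\le\mu^+(x')\le\mu^+(x)\,\mu_x^+(x').\tag{12}$$

Call $x\in\Gamma_T$ *$(a,\delta)$-good* if
$$e^{-(a+\delta)T}<\mu^-(x)\le\mu^+(x)<e^{-(a-\delta)T}.\tag{13}$$
Let $G_T(a,\delta)$ be the number of such points.

**Lemma 8.** For $a,\delta>0$, we have $\liminf_{T\to\infty}T^{-1}\log\mathbb EG_T(a,\delta)\ge f(a)$.

*Proof.* Fix $\eta\in(0,\delta)$. Consider three conditions on $\omega_x=\{(t_i,s_i)\}$:
$$\text{(i) all }t_i>\sqrt T,\qquad\text{(ii) }|\log Z(\omega_x)-aT|\le\eta T,\qquad\text{(iii) }\sum_is_i\le\tfrac12e^{\sqrt T}.$$

*Step 1: for large $T$, these conditions imply that $x$ is good.* The side branches at the $i$-th branch point have joint resistance $e^{t_i-T}/s_i$.

Changing the terminal resistances within $[0,e^{-T}]$ changes this resistance by at most $e^{-T}$. To see this, note that it is smallest when all terminal resistances vanish. Use the unit current for that case in Thomson's principle. Its values at the leaves are nonnegative and sum to 1, so the terminal resistors add at most $e^{-T}$ to its energy.

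The modified marks $s_i'$ therefore satisfy
$$|s_i/s_i'-1|\le s_ie^{-t_i}=:\epsilon_i,\qquad\sum_i\epsilon_i\le\tfrac12.$$
Each monomial in (7) changes by a factor between $\prod_i(1+\epsilon_i)^{-1}\ge\frac12$ and $\prod_i(1-\epsilon_i)^{-1}\le2$. Formula (6) holds equally for the modified network. With Lemma 5(3), it gives
$$Z(\omega_x)/4\le1/\mu^\pm(x)\le2Z(\omega_x).$$
By (ii), $x$ is good when $T$ is large.

*Step 2: the probability of the three conditions.* By (F2), $\mathbb EG_T(a,\delta)$ is at least $e^{dT}$ times the probability that $\omega_T$ satisfies (i)–(iii). Condition (i) has probability $e^{-m\sqrt T}$. Given (i), the configuration is a translate of $\omega_{T'}$, where $T'=T-\sqrt T$.

Take $q=q(a)$. Let $\mathbb Q$ be the law of $\omega_{T'}$ tilted by the density $Z_{T'}^{-q}/\mathbb EZ_{T'}^{-q}$. For small $|s|$, Proposition 6 gives
$$\mathbb E_{\mathbb Q}Z_{T'}^{-s}\asymp e^{T'(\Lambda(q+s)-\Lambda(q))}.$$
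Since $\Lambda'(q)=-a$, Chernoff's bound shows that (ii) has $\mathbb Q$-probability tending to 1.

Put $p=\max(-q,0)$, and choose $\kappa\in(0,1)$ with $p+\kappa<|q_c|$. By Lemma 5(1), adding a point with mark $S$ multiplies $Z$ by a factor in $[1,1+S]$. The Mecke formula therefore gives
$$\mathbb E_{\mathbb Q}\Big(\sum_is_i\Big)^\kappa\le\mathbb E_{\mathbb Q}\sum_is_i^\kappa\le mT\,\mathbb E[S^\kappa(1+S)^p]=O(T).$$
So (iii) also has $\mathbb Q$-probability tending to 1.

Undoing the tilt on the event (ii), we get for large $T$
$$\mathbb EG_T(a,\delta)\ge\tfrac12\,e^{dT-m\sqrt T}\,e^{qaT-|q|\eta T}\,\mathbb EZ_{T'}^{-q}=e^{(f(a)-|q|\eta+o(1))T}.$$
Let $\eta\downarrow0$. ∎

**Lemma 9.** Let $\mathcal A\subset(a_{\min},a_{\max})$ be finite, and let $\delta,\varepsilon>0$. There are arbitrarily large $T$ such that
$$\mathbb P\big(G_T(a,\delta)\ge e^{(f(a)-\delta)T}\text{ for all }a\in\mathcal A\big)>1-\varepsilon.$$

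*Proof.* We may assume $\delta<\min_{\mathcal A}f$. By Lemma 8, choose $T_0$ such that
$$\mathbb EG_{T_0}(a,\delta/2)>e^{(f(a)-\delta/2)T_0}>1\qquad\text{for all }a\in\mathcal A.$$

Fix $a\in\mathcal A$. Take the $(a,\delta/2)$-good points of $\Gamma_{T_0}$, then the points that are good in their subtrees, and so on. Goodness depends only on the cut tree, so these points form a Galton–Watson process. Truncate its offspring law and apply the Kesten–Stigum theorem. With probability at least some $c>0$, generation $k$ has at least $e^{(f(a)-\delta/2)kT_0}$ members for all large $k$. Since $\mathcal A$ is finite, one $c$ works for all $a$.

Choose $t$ with $|\mathcal A|\,\mathbb E(1-c)^{\#\Gamma_t}<\varepsilon/2$, and start these processes from every point of $\Gamma_t$. With probability greater than $1-\varepsilon/2$, for each $a$ one of them has the stated growth.

Almost surely $\min_{x\in\Gamma_t}\mu^-(x)>0$. So by (12), for all large $k$, the members of generation $k$ are $(a,\delta)$-good points of $\Gamma_{t+kT_0}$. The lemma follows with $T=t+kT_0$, for any sufficiently large deterministic $k$. ∎

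We will also use the following consequence of Chebyshev's inequality.

> **(∗)** Suppose that at least $N$ independent events each have probability at least $3/4$. Then at least $N/2$ of them occur, except with probability at most $4/N$.

## 7. Proof of Theorem 2

Let $\xi_t\in\Gamma_t$ be the ancestor of $\xi\in\partial\Delta$. The closed ball of radius $2e^{-t}$ around $\xi$ in $\partial\Delta$ is the set of boundary points above $\xi_t$. So $\xi\in E_a$ if and only if $-t^{-1}\log\mu(\xi_t)\to a$. By monotonicity, it suffices to check this along any sequence $t_k\uparrow\infty$ with $t_{k+1}/t_k\to1$.

### Upper bound

Apply Theorem 1, Markov's inequality and the Borel–Cantelli lemma. Almost surely, for all rational $q>q_c$ and $\delta>0$,
$$\sum_{x\in\Gamma_k}\mu(x)^q\le e^{k(\Lambda(q)+\delta)}\quad\text{for all large integers }k.$$
For any real $a$, at most $e^{k(qa+\Lambda(q)+2\delta)}$ points of $\Gamma_k$ then satisfy $\mu(x)^q\ge e^{-k(qa+\delta)}$. Every $\xi\in E_a$ lies above such a point for all large $k$.

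If $f(a)<0$, we can make the exponent negative, so $E_a$ is empty. Otherwise these covers give $\dim_HE_a\le f(a)$.

### Lower bound

Fix $\varepsilon<1/8$. For each $j\ge1$, choose a finite set $\mathcal A_j\subset(a_{\min},a_{\max})$ that is $1/j$-dense in $[a_{\min},a_{\max}]$. Choose $0<\delta_j<\min(1/j,\min_{\mathcal A_j}f)$. Then take $T_j\ge j$ from Lemma 9, so large that the numbers $N_j(a)=e^{(f(a)-\delta_j)T_j}$ satisfy
$$\sum_{a\in\mathcal A_j}4/N_j(a)\le\varepsilon.$$
Repeat each triple $(\mathcal A_j,\delta_j,T_j)$ sufficiently many times and relabel the sequence. We may then assume that $t_k=T_1+\dots+T_k$ satisfies $t_{k+1}/t_k\to1$. Put $t_0=0$.

Fix a horizon $H\in\mathbb N$, and call every point of $\Gamma_{t_H}$ *$H$-robust*. For $1\le k\le H$, call $x\in\Gamma_{t_{k-1}}$ *$H$-robust* if the following holds for each $a\in\mathcal A_k$: at least $N_k(a)/2$ descendants of $x$ in $\Gamma_{t_k}$ are both $H$-robust and $(a,\delta_k)$-good in the subtree rooted at $x$.

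Goodness is determined by the tree up to time $t_k$. Given that tree, the points of $\Gamma_{t_k}$ are $H$-robust independently. Backward induction, using Lemma 9 and (∗), shows that each point is $H$-robust with probability at least $1-2\varepsilon>3/4$.

These events decrease in $H$. Call a point *robust* if it is $H$-robust for all large $H$. The root is robust with probability at least $1-2\varepsilon$. Since each $\Gamma_{t_k}$ is finite, robust points satisfy the same recursive property as $H$-robust points.

Suppose that the root is robust, and take any $a\in[a_{\min},a_{\max}]$. Choose $a_k\in\mathcal A_k$ with $a_k\to a$. Starting from the root, select for each selected point of $\Gamma_{t_{k-1}}$ exactly $b_k=\lceil N_k(a_k)/2\rceil$ robust, $(a_k,\delta_k)$-good descendants in $\Gamma_{t_k}$.

This defines a nonempty compact set $F\subset\partial\Delta$. By (12), every $\xi\in F$ satisfies
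$$\Big|\log\mu(\xi_{t_k})+\sum_{i\le k}a_iT_i\Big|\le\sum_{i\le k}\delta_iT_i=o(t_k).$$
Hence $F\subset E_a$.

Split mass equally among selected descendants. This gives a probability measure on $F$ under which each selected point of $\Gamma_{t_k}$ has mass
$$(b_1\cdots b_k)^{-1}=e^{-(f(a)+o(1))t_k}.$$
Since $t_{k+1}/t_k\to1$, the mass distribution principle gives $\dim_HF\ge f(a)$.

The event that the root is robust does not depend on $a$. Letting $\varepsilon\downarrow0$ finishes the proof. ∎

## 8. Proof of Theorem 3

### 8.1 Part (a)

Fix $a\in(a_{\min},a_{\max})$, $0<\delta<f(a)$ and $\varepsilon<1/12$. Take $T$ from Lemma 9 with $\mathcal A=\{a\}$, so large that
$$N=e^{(f(a)-\delta)T}\ge4/\varepsilon\qquad\text{and}\qquad e^{\delta T}\ge2.$$

In a reduced tree of height $r$, call a vertex of depth $\lfloor re^{-T}\rfloor$ *good* if it satisfies (13). The inequalities in (13) are strict, and $\mu^\pm$ are continuous. So by (F3) there is $r_*\ge e^T$ such that, for all $r\ge r_*$, there are at least $N$ good vertices with probability at least $1-2\varepsilon$.

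Put $r_0=n$ and $r_{i+1}=\lfloor r_ie^{-T}\rfloor$. Let $k$ be the first index with $r_k<r_*$. Then $r_k\ge1$ and $kT=\log n+O(1)$. Choose $c>0$ such that $\mathbb P(\max_v\mu_r(v)\ge c)\ge3/4$ for all $1\le r<r_*$.

Call a vertex of depth $r_k$ *robust* if its subtree has a leaf of relative harmonic measure at least $c$. For $i<k$, call a vertex of depth $r_i$ *robust* if it has at least $N/2$ robust descendants of depth $r_{i+1}$ that are good in its subtree. By backward induction and (∗), the root is robust with probability at least $1-3\varepsilon$.

On that event, for large $n$, there are at least $(N/2)^k\ge n^{f(a)-3\delta}$ robust vertices $x$ of depth $r_k$ such that
$$n^{-a-2\delta}\le\mu^-(x)\le\mu^+(x)\le n^{-a+2\delta}.\tag{14}$$
Here we used (12). Each of these vertices has a leaf above it with mass in $[c\mu^-(x),\mu^+(x)]$. Since $\delta$ and $\varepsilon$ are arbitrarily small, (a) follows.

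### 8.2 Parts (b) and (c)

Part (a) and the continuity of $f$ give the lower bounds for both counts and for the maximum, and the upper bound for the minimum. They also give the lower bound for $\sum_v\mu_n(v)^q$, because
$$\sup_{a_{\min}<a<a_{\max}}\big(f(a)-qa\big)=\tau(q).$$

For the opposite bounds, let $q>1-p_\rho$ and $\delta>0$. By Theorem 1 and Markov's inequality, whp
$$\sum_v\mu_n(v)^q\le n^{\Lambda(q)+\delta}.\tag{15}$$
This covers all $q\ge0$. Under (H), it covers all $q>q_-$.

Taking $q=q(a)$ in (15) bounds the relevant count by $n^{f(a)+\delta}$.

Taking $q=q_+$ gives $\max_v\mu_n(v)\le n^{-a_{\min}+\delta/q_+}$. For $q\ge q_+$, the upper bound on the sum follows from
$$\sum_v\mu_n(v)^q\le\Big(\sum_v\mu_n(v)^{q_+}\Big)^{q/q_+}.$$

Finally, assume (H), and let $q\le q_-<q'<0$. Then
$$\min_v\mu_n(v)\ge\Big(\sum_v\mu_n(v)^{q'}\Big)^{1/q'},\qquad\sum_v\mu_n(v)^q\le\Big(\sum_v\mu_n(v)^{q'}\Big)^{q/q'}.$$
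Apply (15) at $q'$ and let $q'\downarrow q_-$.

### 8.3 Part (d)

**Necessity of (H).** Suppose that (H) fails, and choose $p$ with $p_\rho<p<1+|q_-|$. Choose $b\in(\lambda_\alpha,a_{\max})$ with $f'(b)=q(b)<1-p$. Then choose $\kappa>0$ with $p\kappa<f(b)$ and $b+\kappa<a_{\max}$. By concavity and continuity, some $a\in(b,b+\kappa)$ satisfies
$$f(a)<f(b)-(p-1)\kappa.\tag{16}$$

Since $p>p_\rho$, there are infinitely many integers $M$ with $\rho([M,\infty))\ge M^{-p}$. Let $n=\lceil M^{1/\kappa}\rceil$ along this sequence, and take $\delta$ small.

By (14), applied to $b$, with probability at least $1-3\varepsilon$ there are at least $n^{f(b)-3\delta}$ vertices of depth $r_k$ with $\mu^+\le n^{-b+2\delta}$. This event depends only on the reduced tree cut at depth $r_k$.

Given the cut tree, each of these vertices independently has a descendant of depth 1 with at least $M$ children, with probability at least
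$$\frac{\pi_{r_k-1}}{\pi_{r_k}}\,\rho([M,\infty))\ge M^{-p}.$$
These children have equal harmonic measure. Each therefore has mass at most $n^{-b+2\delta}/M\le n^{-a}$.

For small $\delta$ we have $n^{f(b)-3\delta}M^{-p}\to\infty$. So with probability at least $1-3\varepsilon-o(1)$,
$$\#\{v:\mu_n(v)\le n^{-a}\}\ge\tfrac12\,n^{f(b)-3\delta}M^{1-p}\ge n^{f(a)+\delta}.$$
The last inequality follows from (16) when $\delta$ is small. This contradicts the first conclusion of (c).

**The threshold for $\alpha=2$.** Here $d=1$, $m=2$ and $S=C$. Put $c=\mathbb EC\ge1$. Expanding (2) at 0 gives $\mathbb EC^2=2c$ and $\mathbb EC^3=3c+c^2$.

Fix an integer $k\ge1$, and let $\nu_j(T)=e^T\,\mathbb E[Z_T^kR_T^j]$ for $0\le j\le k$. A jump multiplies $Z^kR^j$ by $(1+SR)^{k-j}$. Hence
$$\nu_j'=j\nu_{j-1}+(1-j)\nu_j+2\sum_{i=1}^{k-j}\binom{k-j}i\mathbb E[C^i]\,\nu_{j+i}.$$
The matrix of this system is irreducible and has nonnegative off-diagonal entries. By the Perron–Frobenius theorem, $\Lambda(-k)$ is its largest real eigenvalue. For $k=1,2,3$, the characteristic polynomials are
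$$x^2-x-2c,\qquad(x+1)(x^2-x-8c),$$
$$P(x)=(x-1)x(x+1)(x+2)-c(20x^2+68x+56)+24c^2.$$
Thus
$$\Lambda(-1)=\tfrac12\big(1+\sqrt{1+8c}\big),\qquad w:=\Lambda(-2)=\tfrac12\big(1+\sqrt{1+32c}\big)>\tfrac{10}3.$$
In particular, $\Lambda(-2)/2<\Lambda(-1)$.

Substituting $8c=w^2-w$ gives
$$P(3w/2)=-\tfrac w{16}\,(3w^3+18w^2-62w-64),$$
which is negative for $w>10/3$. Hence $\Lambda(-3)/3>\Lambda(-2)/2$.

By §4.2, the function $\Lambda(-p)/p$ decreases until $p=|q_-|$ and increases afterwards. Therefore $1<|q_-|<3$. ∎

### 8.4 Trees with a given number of vertices

**Corollary 10.** Suppose that $\rho$ has finite variance. Condition the Galton–Watson tree to have $N$ vertices, and let $n,N\to\infty$ with $n=o(\sqrt N)$. Then Theorem 3(a)–(c) holds for the harmonic measure of generation $n$. In particular, all these conclusions hold for uniform plane trees and uniform rooted Cayley trees.

*Proof.* Let $X_n$ be the size of generation $n$ in the unconditioned tree, and let $s=X_0+\dots+X_{n-1}$.

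Apply the Otter–Dwass formula and the local limit theorem. Given the tree up to generation $n$, with $X_n\ge1$ and $s\le N/2$, the total size equals $N$ with probability at most $KX_nN^{-3/2}$. Unconditionally, this probability is of order $N^{-3/2}$ along admissible values of $N$.

Let $A\subset\{X_n\ge1\}$ be an event depending on the tree up to generation $n$. Then
$$\mathbb P(A,\ s\le N/2\mid\text{size }N)\le K'\,\mathbb E[X_n;A]\le K''\,\mathbb P(A\mid X_n\ge1)^{1/2}.$$
The last step uses the Cauchy–Schwarz inequality and $\pi_n\mathbb EX_n^2=O(1)$.

By Aldous's convergence to the continuum random tree [A], the conditioned tree satisfies $X_n\ge1$ and $s\le N/2$ whp. So every such event of vanishing probability for $\mathsf T^{(n)}$ also has vanishing probability here. Plane trees and Cayley trees correspond to geometric and Poisson offspring laws, which satisfy (H). ∎

## 9. Proof of Theorem 4

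### 9.1 A system of two differential equations

Recall that $u=1-\varphi$. Define
$$g(y)=e^yu'(y)=\mathbb E\big[Ce^{-y(C-1)}\big],\qquad b=-g'/g,\qquad W=V+1=m(1-u^{\alpha-1}).$$
By (F1), $b$ is positive and continuous on $[0,\infty)$. It is non-increasing because $g$ is log-convex. Also $0<W<m$ on $(0,\infty)$.

Since $u''+u'=-bu'$, equation (2) reads
$$ybu'=uW/\alpha.\tag{17}$$
Letting $y\downarrow0$ gives $b(0)=m/\alpha=d$. Differentiating (2) gives
$$yg''+(1-y)g'+Vg=0.\tag{18}$$

Substitute $g''/g=b^2-b'$ in (18). Also substitute (17) in the identity $W'=-\alpha(1-W/m)u'/u$. We obtain a closed system on $(0,\infty)$:
$$yb'=(yb-1)(1+b)+W,\qquad yW'=-\frac{W(1-W/m)}b.\tag{19}$$

**Lemma 11.** Let $1<\alpha_1<\alpha_2\le2$, and use subscripts for the corresponding quantities. Then $b_1(y)>b_2(y)$ for all $y\ge0$.

*Proof.* Put $A=b_2-b_1$ and $D=W_2-W_1$. By (19),
$$yA'=\big(y(1+b_1+b_2)-1\big)A+D,\tag{20}$$
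$$yD'=\frac{W_2(1-W_2/m_2)}{b_1b_2}\,A-\frac{1-(W_1+W_2)/m_1}{b_1}\,D+\frac{W_2^2}{b_1}\Big(\frac1{m_2}-\frac1{m_1}\Big).\tag{21}$$
In (21), the coefficient of $A$ is positive. The last term is also positive, because $m_1>m_2$.

We have $A(0)=d_2-d_1<0$. Suppose that $A$ has a first zero $y_0>0$. Then $A'(y_0)\ge0$, so $D(y_0)\ge0$ by (20). If $D(y_0)=0$, then $D'(y_0)>0$ by (21). In either case, $D>0$ immediately to the right of $y_0$.

As long as $D$ stays positive, (20) gives $A>0$. At a first subsequent zero of $D$, equation (21) would give $D'>0$, which is impossible. So both $A$ and $D$ are positive on $(y_0,\infty)$.

Now (20) gives $A'\ge A/2$ for $y>\max(2,y_0)$. Hence $A$ is unbounded, which contradicts $A\le b_2\le d_2$. ∎

### 9.2 The dimension

Formula (3) can be written as
$$\frac1{1+2\beta_\alpha}=\int_0^\infty\Big(\frac{g(y)}{g(0)}\Big)^2e^{-y}\,\mathrm dy=\int_0^\infty\exp\Big(-y-2\int_0^yb(s)\,\mathrm ds\Big)\mathrm dy.$$
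By Lemma 11, the right side is strictly increasing in $\alpha$. So $\beta_\alpha$ is strictly decreasing.

### 9.3 The other exponents

We have $u'\ge\varphi$ because $C\ge1$, and $W\le m\varphi$ because $u^{\alpha-1}\ge u$. So (17) gives $yb\le d$. By (19), the derivative
$$(yb)'=yb(1+b)-1+W$$
is bounded. Thus $yb(y)$ is Lipschitz and $yb(y)^2$ is bounded.

Fix $q>0$, and let $Y$ be the diffusion of §4.3. By (18), $(L_q+V)g=(1-q)bg$. Itô's formula shows that
$$\frac{g(Y_t)}{g(Y_0)}\exp\Big(\int_0^t\big(V-(1-q)b\big)(Y_s)\,\mathrm ds\Big)$$
is the stochastic exponential of $-\int\sqrt{2Y}\,b(Y)\,\mathrm dB$. To justify Itô's formula at 0, apply it to $g(\cdot+\epsilon)$ and let $\epsilon\downarrow0$. Dominated convergence applies, since $0\le yg''(y+\epsilon)\le yg''(y)$, and $yg''(y)\to0$ as $y\downarrow0$ by (18).

The integrand $\sqrt{2Y}\,b(Y)$ is bounded, so this exponential is a martingale. By Girsanov's theorem, it transforms the law of $Y$ into that of the solution of
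$$\mathrm d\widetilde Y=\big(q-\widetilde Y-2\widetilde Yb(\widetilde Y)\big)\,\mathrm dt+\sqrt{2\widetilde Y}\,\mathrm dB.$$
Start both processes from $\gamma_q$ conditioned on $[0,1]$. Then
$$\mathbb E\exp\Big((1-q)\int_0^Tb(\widetilde Y_t)\,\mathrm dt\Big)=\mathbb E\Big[\frac{g(Y_T)}{g(Y_0)}\,e^{\int_0^TV(Y_t)\,\mathrm dt}\Big]=e^{(\Lambda(q)+o(1))T}.\tag{22}$$
The last equality is (10), applied to the functions $\mathbf 1_{[0,1]}/g$ and $g$.

Let $\alpha_1<\alpha_2$. The two drifts are Lipschitz, and Lemma 11 orders them. The comparison theorem [RY, Theorem IX.3.7] gives a coupling with $\widetilde Y^1_t\le\widetilde Y^2_t$ for all $t$. Hence
$$b_1(\widetilde Y_t^1)\ge b_1(\widetilde Y_t^2)\ge b_2(\widetilde Y_t^2).$$
By (22), for $q\ne1$,
$$\frac{\Lambda_{\alpha_1}(q)}{1-q}\ge\frac{\Lambda_{\alpha_2}(q)}{1-q}.$$
Finally, $a_{\min}=\max_{q>1}(-\Lambda(q)/q)$ by (9), so $a_{\min}$ is non-increasing in $\alpha$. ∎

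## References

[A] D. Aldous, The continuum random tree III. *Ann. Probab.* 21 (1993).

[AB] N. Attia and J. Barral, Hausdorff and packing spectra, large deviations, and free energy for branching random walks in $\mathbb R^d$. arXiv:1305.2034.

[B] J. D. Biggins, Chernoff's theorem in the branching random walk. *J. Appl. Probab.* 14 (1977).

[BBS] J. Berestycki, N. Berestycki and J. Schweinsberg, Beta-coalescents and continuous stable random trees. *Ann. Probab.* 35 (2007).

[CLG] N. Curien and J.-F. Le Gall, The harmonic measure of balls in random trees. *Ann. Probab.* 45 (2017), 147–209.

[CRW] B. Chauvin, A. Rouault and A. Wakolbinger, Growing conditioned trees. *Stochastic Process. Appl.* 39 (1991).

[CTT] A. Comtet, C. Texier and Y. Tourigny, Representation theory and products of random matrices in $\mathrm{SL}(2,\mathbb R)$. arXiv:1911.00117.

[D] K. Deimling, *Nonlinear Functional Analysis*. Springer, 1985.

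[K] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. Springer, 1976.

[L1] S. Lin, The harmonic measure of balls in critical Galton–Watson trees with infinite variance offspring distribution. *Electron. J. Probab.* 19 (2014), no. 98.

[L2] S. Lin, Typical behavior of the harmonic measure in critical Galton–Watson trees. arXiv:1502.05584.

[L3] S. Lin, Typical behavior of the harmonic measure in critical Galton–Watson trees with infinite variance offspring distribution. arXiv:1603.01200.

[LP] R. Lyons and Y. Peres, *Probability on Trees and Networks*. Cambridge University Press, 2016.

[LPP1] R. Lyons, R. Pemantle and Y. Peres, Ergodic theory on Galton–Watson trees: speed of random walk and dimension of harmonic measure. *Ergodic Theory Dynam. Systems* 15 (1995), 593–619.

[LPP2] R. Lyons, R. Pemantle and Y. Peres, Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. *Ann. Probab.* 23 (1995).

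[RY] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed. Springer, 1999.

[S] R. S. Slack, A branching process with mean one and possibly infinite variance. *Z. Wahrsch. Verw. Gebiete* 9 (1968).

[ST] N.-R. Shieh and S. J. Taylor, Multifractal spectra of branching measure on a Galton–Watson tree. *J. Appl. Probab.* 39 (2002).

[T] C. Texier, Fluctuations of the product of random matrices and generalized Lyapunov exponent. arXiv:1907.08512.
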